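\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Hab}{\mathcal H}

\begin{document}
\title{A Borel--P\'olya theorem for the Habiro ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum modularity and resurgence predict that the Taylor series of a quantum invariant at a root of unity of order $c$ diverges factorially, and that its Borel transform has a singularity at distance about $c^{-2}$ from the origin. We prove that, for elements of the Habiro ring of polynomial growth, integrality alone rules out anything better. If the Borel transforms are holomorphic and $O(c^w)$ on discs of radius $\rho/c^2$, with $\rho>6w+4$, then the element is a Laurent polynomial. This is optimal up to the constants: for $\rho<0.89(w-2)$ there are uncountably many such elements. No $q$-hypergeometric, modular, or topological structure is assumed.
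\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Write $(q)_n:=\prod_{j=1}^n(1-q^j)$. The \emph{Habiro ring} \cite{Ha1} is
\[
\Hab:=\varprojlim_n\ \Z[q]\big/\big((q)_n\big),
\]
and its elements are the series $\sum_{n\ge0}f_n(q)(q)_n$ with $f_n\in\Z[q]$. Throughout, $\zeta$ denotes a root of unity and $c$ denotes its order. Since $(q)_n$ vanishes to order $\lfloor n/c\rfloor$ at $\zeta$, every $f\in\Hab$ has a formal Taylor series there, and hence a formal \emph{Borel transform}:
\begin{equation}\label{taylor}
f\big(\zeta e^t\big)=\sum_{k\ge0}a_k(f;\zeta)\,t^k,
\qquad
\mathcal B_\zeta f(\xi):=\sum_{k\ge0}a_k(f;\zeta)\frac{\xi^k}{k!}.
\end{equation}
The ring contains the unified Witten--Reshetikhin--Turaev invariants of integral homology spheres and the Kashaev invariants of knots \cite{Ha2}. It also contains several of the first quantum modular forms \cite{Co,LZ,Za2}. The best known of these is the Kontsevich--Zagier series $F(q):=\sum_{n\ge0}(q)_n$. Zagier's ``strange identity'' \cite{Za1} implies, as we recall in Section \ref{habsec}, that
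\begin{equation}\label{KZ}
|a_k(F;\zeta)|\ll c^{\frac32}\,(k+1)!\,\bigg(\frac{6c^2}{\pi^2}\bigg)^k.
\end{equation}
Here $3/2$ is the weight of the quantum modular form, and $\pi^2/(6c^2)$ comes from the decay of Dedekind's eta function at a cusp with denominator $c$.

The factors $k!$ and $c^{2k}$ are believed to be typical. Garoufalidis and L\^e \cite{GL} proved the upper bound $|a_k(f;1)|\le C^{k+1}k!$ for the invariants of all knots and integral homology spheres. The conjectures of Garoufalidis \cite{Ga} and of Garoufalidis and Zagier \cite{GZ} predict that $\mathcal B_\zeta f$ does have singularities, located at Chern--Simons invariants divided by $c^2$. Singularities have been found by explicit calculation in examples, notably for $F$ by Costin and Garoufalidis \cite{CG} and for other series with a strange identity by Crew, Fantini, Goswami, Osburn, and Wheeler \cite{CFGOW}. These calculations start from a theta function. For the ring itself, which is uncountable and has very little structure (a point stressed in \cite{Ga}), we know of no published result in this direction.

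We solve this converse problem for elements of polynomial growth. For $w\ge0$ and $\rho>0$, let $\Hab(w,\rho)$ be the set of $f\in\Hab$ for which there are a constant $C$ and positive numbers $\rho_1,\rho_2,\dots$ with $\liminf_{c\to\infty}\rho_c\ge\rho$ such that
\begin{equation}\label{type}
|a_k(f;\zeta)|\le C\,c^w\,k!\,\bigg(\frac{c^2}{\rho_c}\bigg)^k
\qquad\text{for all $\zeta$ and all $k\ge0$.}
\end{equation}
By Cauchy's estimate, \eqref{type} holds if each $\mathcal B_\zeta f$ is holomorphic and bounded by $Cc^w$ on the disc $|\xi|<\rho/c^2$. Conversely, \eqref{type} with $\rho_c=\rho$ gives a bound of this kind for every smaller value of $\rho$. By \eqref{KZ}, we have $F\in\Hab(3/2,\rho)$ for all $\rho<\pi^2/6$. Set
\[
\kappa:=1-\frac{12}{\pi^2}\,(3-\log16)=0.7235\ldots.
\]

\begin{theorem}\label{main}
Suppose that there is a positive integer $s$ with $w<\kappa s$ and $\rho>4s$. Then
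\[
\Hab(w,\rho)=\Z\big[q,q^{-1}\big].
\]
In particular, this holds whenever $\rho>6w+4$.
\end{theorem}

\begin{remarks}
(1) This is an analogue of the theorems of Borel \cite{Bo} and P\'olya \cite{Po} on the rationality of integer power series that continue to a large domain. A closer relative is the theorem of Hall \cite{Hall} and Ruzsa \cite{Ru} that a congruence-preserving integer sequence of growth rate less than $e-1$ is a polynomial. In contrast to these results, all the series in Theorem \ref{main} are allowed to have radius of convergence zero.

(2) Applied to a difference $f-g$, the theorem acts as a Sturm bound. If the singularities of $\mathcal B_\zeta f$ and $\mathcal B_\zeta g$ cancel in $|\xi|<\rho/c^2$ for some $\rho>6w+4$, leaving a remainder $O(c^w)$, then $f-g$ is a Laurent polynomial. All further singularities then cancel as well.
\end{remarks}

It follows that neither the factor $k!$ nor the factor $c^{2k}$ in \eqref{KZ} can be improved for any non-polynomial element of $\Hab$.

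\begin{corollary}\label{cor}
Suppose that $f\in\Hab$ is not a Laurent polynomial, and that
\[
|a_k(f;\zeta)|\le C\,c^w\,(k!)^\theta\big(Lc^\lambda\big)^k\qquad\text{for all $\zeta$ and all $k\ge0$},
\]
where $w\ge0$, $L>0$, $\theta\le1$, and $\lambda\le2$. Then $\theta=1$, $\lambda=2$, and $L\ge1/(6w+4)$.
\end{corollary}

To prove Theorem \ref{main}, we show that $f$ has unexpectedly good rational approximations modulo $(q)_n^s$. We use an interpolation determinant in the sense of Laurent \cite{La}, followed by Kronecker's classical comparison of consecutive approximants. Determinants have also been applied to $q$-series by B\'ezivin \cite{Be} and by Krattenthaler, Rochev, V\"a\"an\"anen, and Zudilin \cite{KRVZ}, who exploit their cyclotomic factors. In our setting each root of unity of order $c$ saves a multiple of $(sn/c)^2$ in the logarithm of the determinant. Since $\sum\varphi(c)/c^2$ diverges, the total saving has order $s^2n^2\log n$, whereas the factor $c^w$ costs only a multiple of $swn^2\log n$.

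Kronecker's argument is not enough on its own, since it only shows that $f$ agrees with a rational function at many roots of unity. The missing step is the following uniqueness theorem.

\begin{theorem}\label{zeros}
Let $w\ge0$ and $\rho>0$ be arbitrary, and let $f\in\Hab(w,\rho)$ be non-zero. Then the set of $c$ such that $f$ vanishes at a root of unity of order $c$ has density zero.
\end{theorem}

Our last result shows that $\rho$ must grow linearly with $w$ in Theorem \ref{main}.

\begin{theorem}\label{sharp}
If $0<\rho<\frac{2\pi^2}{3e^2}(w-2)$, then $\Hab(w,\rho)$ is uncountable. In fact, uncountably many $f\in\Hab$ satisfy \eqref{type} with $\rho_c=\rho$ for all $c$.
\end{theorem}

\begin{remark}
We have $2\pi^2/(3e^2)=0.890\ldots$, so for large $w$ the threshold is located up to a bounded factor. We do not determine it exactly. Nor do we prove the conjectures of \cite{Ga,GZ}: the quantitative problem solved here is our own formulation of the converse to \cite{GL}, and it excludes elements whose values grow exponentially in $c$, as is expected for hyperbolic knots.
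\end{remark}

Section \ref{prelim} collects facts about $\Hab$, estimates a Vandermonde determinant attached to $(q)_n^s$, and recalls a bound for Chebyshev polynomials. The theorems are proved in Section \ref{proofs}, and Section \ref{questions} lists some problems that remain open.

\section{Preliminaries}\label{prelim}

We write $\Phi_c$ for the $c$-th cyclotomic polynomial, $\varphi$ for Euler's function, and $\Lambda$ for von Mangoldt's function. We use the standard estimates
\begin{equation}\label{phi}
\sum_{c\le x}\varphi(c)\sim\frac{3x^2}{\pi^2},\qquad
\sum_{c\le x}\frac{\varphi(c)}{c^2}=\frac6{\pi^2}\log x+O(1).
\end{equation}

\subsection{Taylor series in the Habiro ring}\label{habsec}
The ring $\Hab$ is torsion-free. It contains $\Z[q,q^{-1}]$, because $(q)_n$ has constant term $1$. Any product $D$ of cyclotomic polynomials divides $(q)_n$ for large $n$, so there is a reduction map $\Hab\to\Z[q]/(D)$. If $D$ vanishes to order $K$ at $\zeta$, then the $a_k(f;\zeta)$ with $k<K$ depend only on $f$ modulo $D$. Each Taylor coefficient of $f$ is therefore a Taylor coefficient of an integer polynomial. In particular, $k!\,a_k(f;\zeta)\in\Z[\zeta]$, and its Galois conjugates are obtained by conjugating $\zeta$. We need one deeper fact.

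\begin{lemma}[Habiro \cite{Ha1}]\label{inj}
If $f\in\Hab$ is non-zero, then the formal series $f(\zeta e^t)$ is non-zero for every root of unity $\zeta$.
\end{lemma}

\begin{lemma}\label{basic}
The following statements hold.
\begin{enumerate}
\item The set $\Hab(w,\rho)$ is a $\Z[q,q^{-1}]$-module containing $\Z[q,q^{-1}]$.
\item If $f\in\Hab$ satisfies $Qf=P$, where $P,Q\in\Z[q]$ are coprime in $\Q[q]$ and $Q\ne0$, then $f\in\Z[q,q^{-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $1\in\Hab(w,\rho)$. The set is closed under addition, since we may take the minimum of two sequences $(\rho_c)$. We may also assume that $\rho_c\le\rho$ for all $c$. Then, for $j\in\Z$,
\[
|a_k(q^jf;\zeta)|\le\sum_{i=0}^k\frac{|j|^i}{i!}\,|a_{k-i}(f;\zeta)|
\le e^{|j|\rho}\,C\,c^w\,k!\,\bigg(\frac{c^2}{\rho_c}\bigg)^k.
\]

(2) Choose $A,B\in\Z[q]$ such that $R:=AP+BQ$ is a non-zero integer. Then $R=Q(Af+B)$, so $Q(\zeta)$ divides $R$ in $\Z[\zeta]$ for every $\zeta$. Suppose that $Q$ is not a monomial, and take a prime $p$ dividing neither $R$ nor any non-zero coefficient of $Q$. Then $Q$ has a non-zero root in $\overline{\mathbb F}_p$. This root is the reduction of some $\zeta$ modulo a prime above $p$, and that prime divides $Q(\zeta)$ but not $R$. This is a contradiction, so $Q=aq^j$.

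Now reduce $aq^jf=P$ modulo $(q)_n$, with $n>\deg P$. Since $\Z[q]/((q)_n)$ has a basis of monomials, $a$ divides every coefficient of $P$. Hence $f=q^{-j}P/a$ lies in $\Z[q,q^{-1}]$.
\end{proof}

\begin{remark}
Although it is not used in the proofs, we indicate where \eqref{KZ} comes from. Let $\psi(n):=(\frac{12}n)\zeta^{(n^2-1)/24}$, which is even, has period $12c$, and has mean zero. By \cite{Za1},
\[
e^{-\frac t{24}}F\big(\zeta e^{-t}\big)=-\frac12\sum_{k\ge0}L(-2k-1,\psi)\frac{(-t/24)^k}{k!}.
\]
The Fourier coefficients of $\psi$ are normalized quadratic Gauss sums, of size $O(c^{-1/2})$. The functional equation thus gives $L(-2k-1,\psi)\ll c^{-1/2}(2k+1)!\,(6c/\pi)^{2k+2}$. Using $(2k)!\le4^kk!^2$ and multiplying by $e^{t/24}$, we obtain \eqref{KZ}.
\end{remark}

\subsection{A confluent Vandermonde determinant}\label{vandsec}
Fix a positive integer $s$. For $n\ge1$, let $D_n:=\pm(q)_n^s$, with the sign chosen to make it monic. Its degree is
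\[
d=d_n:=\frac{sn(n+1)}2,
\]
and it vanishes to order $sh_c$ at $\zeta$, where $h_c:=\lfloor n/c\rfloor$. Define the linear map
\[
J_n\colon\C[q]/(D_n)\longrightarrow\C^d,\qquad
g\longmapsto\Big(\partial_t^k\,g\big(\zeta e^t\big)\big|_{t=0}\Big)_{\zeta,\ 0\le k<sh_c},
\]
and let $V_n$ be the absolute value of its determinant in the basis $1,q,\dots,q^{d-1}$. At $t=0$, the operator $\partial_t^k$ equals $\zeta^k\partial_q^k$ plus terms of lower order. The classical formula for confluent Vandermonde determinants therefore gives
\begin{equation}\label{vand}
V_n=\prod_\zeta\Bigg(\prod_{k=0}^{sh_c-1}k!\Bigg)\Bigg(\prod_{\zeta'\ne\zeta}|\zeta-\zeta'|^{h_{c'}}\Bigg)^{\frac{s^2h_c}2},
\end{equation}
where $\zeta$ and $\zeta'$ have orders $c,c'\le n$. Set
\[
S_n:=\sum_{c\le n}\varphi(c)h_c^2.
\]
Since $h_c^2=n^2/c^2+O(n/c)$ and $\varphi(c)h_c\le n$, we have
\begin{equation}\label{sums}
S_n=\frac6{\pi^2}n^2\log n+O\big(n^2\big),\qquad
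\sum_{c\le n}\varphi(c)h_c\log(2h_c)=O\big(n^2\big).
\end{equation}

\begin{proposition}\label{vandprop}
As $n\to\infty$,
\[
\log V_n\ge\frac{s^2S_n}2\bigg(\log\big(sn^2\big)-\frac52\bigg)+\frac{s^2}2\bigg(\frac12-\frac3{\pi^2}+o(1)\bigg)n^2\log n.
\]
\end{proposition}

\begin{proof}
Fix $\zeta$ and write $n=hc+r$, with $h=h_c$ and $0\le r<c$. The inner product over $\zeta'$ in \eqref{vand} is the limit of $|(q)_n|/|q-\zeta|^h$ as $q\to\zeta$. The factors $1-q^j$ with $c\mid j$ contribute $c^hh!$ to this limit. Each of the $h$ complete blocks of the other factors contributes $\prod_{j=1}^{c-1}(1-\zeta^j)=c$. Thus
\[
\prod_{\zeta'\ne\zeta}|\zeta-\zeta'|^{h_{c'}}=c^{2h}\,h!\,|(\zeta)_r|,
\qquad\text{where }(\zeta)_r:=\prod_{j=1}^r\big(1-\zeta^j\big).
\]
We have $\log h!\ge h\log h-h$ and
\[
\sum_{k<K}\log k!=\frac{K^2}2\log K-\frac{3K^2}4+O(K\log(2K)).
\]
So the contribution of $\zeta$ to $\log V_n$ is at least
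\[
\frac{s^2h^2}2\bigg(\log\big(sc^2h^2\big)-\frac52\bigg)+\frac{s^2h}2\log|(\zeta)_r|-O(h\log(2h)).
\]
Moreover, $\log(ch)\ge\log n-1/h$. Summing over $\zeta$ and using \eqref{sums}, we obtain
\begin{equation}\label{step}
\log V_n\ge\frac{s^2S_n}2\bigg(\log\big(sn^2\big)-\frac52\bigg)+\frac{s^2}2\sum_{c\le n}h_cN_c-O\big(n^2\big),
\end{equation}
where $N_c$ is the sum of $\log|(\zeta)_r|$ over all $\zeta$ of order $c$.

For $1\le j\le r$, the power $\zeta^j$ has order $m_j:=c/\gcd(c,j)>1$. As $\zeta$ varies, it takes each value of that order $\varphi(c)/\varphi(m_j)$ times. Since $\log\Phi_m(1)=\Lambda(m)$ for $m>1$, we find that
\[
N_c=\varphi(c)\sum_{j=1}^r\frac{\Lambda(m_j)}{\varphi(m_j)}.
\]
Let $m$ be a prime power dividing $c$. The $j\le r$ with $m_j=m$ are the numbers $uc/m$ with $1\le u\le rm/c$ and $\gcd(u,m)=1$. There are at least $\frac rc\varphi(m)-1$ of them. As $r/c$ is the fractional part $\{n/c\}$, this gives
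\[
N_c\ge\varphi(c)\Bigg(\Big\{\frac nc\Big\}\log c-\sum_{m\mid c}\frac{\Lambda(m)}{\varphi(m)}\Bigg).
\]
The contribution of the subtracted terms to $\sum h_cN_c$ is at most $n^2\sum_m\Lambda(m)/(m\varphi(m))=O(n^2)$ in absolute value.

The remaining terms are non-negative. For each fixed $h$, partial summation with \eqref{phi} shows that
\[
\sum_{\frac n{h+1}<c\le\frac nh}\varphi(c)\,h\Big\{\frac nc\Big\}\log c
\sim\frac{6n^2\log n}{\pi^2}\int_h^{h+1}\frac{h(u-h)}{u^3}\,du
=\frac{3n^2\log n}{\pi^2(h+1)^2}.
\]
We sum this over $h\le H$ and then let $H\to\infty$. Since $\frac3{\pi^2}\sum_{h\ge1}(h+1)^{-2}=\frac12-\frac3{\pi^2}$, the claim follows from \eqref{step}.
\end{proof}

\subsection{Chebyshev polynomials}
The Chebyshev polynomial $T_k$ has leading coefficient $2^{k-1}$ for $k\ge1$, and $|T_k(x)|\le(2|x|)^k$ for real $x$ with $|x|\ge1$. Its derivatives satisfy (see \cite{Ri})
\begin{equation}\label{markov}
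\max_{-1\le x\le1}\big|T_k^{(l)}(x)\big|=T_k^{(l)}(1)=\prod_{i=0}^{l-1}\frac{k^2-i^2}{2i+1}\qquad(0\le l\le k).
\end{equation}
For $M>0$, define the monic polynomials
\[
p_0(x):=1,\qquad p_k(x):=2\bigg(\frac M2\bigg)^kT_k\Big(\frac xM\Big)\quad(k\ge1).
\]

\begin{lemma}\label{cheb}
For $-M\le x\le M$ and $0\le l\le k$, we have (with $0^0:=1$)
\[
l!\,\big|p_k^{(l)}(x)\big|\le2\bigg(\frac M2\bigg)^k(2l+1)\bigg(\frac{k^2}{2M}\bigg)^l.
\]
\end{lemma}

\begin{proof}
Combine \eqref{markov} with
\[
\frac{l!}{1\cdot3\cdots(2l-1)}=2^l\binom{2l}l^{-1}\le\frac{2l+1}{2^l}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{proofs}

In \eqref{type} we always have $\rho_*:=\inf_c\rho_c>0$. Implied constants may depend on $f$, $w$, $\rho$, and $s$.

\subsection{Proof of Theorem \ref{zeros}}
We make quantitative the divisibility argument behind Habiro's uniqueness theorems \cite{Ha1}. Let $\nu_c$ be the order of vanishing of $f(\zeta e^t)$ at $t=0$. It depends only on $c$, and it is finite by Lemma \ref{inj}.

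Fix $c$ and a finite set $\mathcal S$ of primes, and put
\[
E:=\Phi_c^{\nu_c}\prod_{p\in\mathcal S}\Phi_{cp}^{\nu_{cp}}.
\]
Choose $G\in\Z[q]$ with $f\equiv G$ modulo $E\Phi_c$. Then $G$ vanishes at the roots of $E$ to at least the same order as $E$. As $E$ is monic, $G=EG_1$ with $G_1\in\Z[q]$, and so
\[
a_{\nu_c}(f;\zeta)=\big(\zeta\Phi_c'(\zeta)\big)^{\nu_c}G_1(\zeta)\prod_{p\in\mathcal S}\Phi_{cp}(\zeta)^{\nu_{cp}}.
\]
Modulo $p$, the polynomial $\Phi_{cp}$ is a positive power of $\Phi_c$, so $p$ divides $\Phi_{cp}(\zeta)$. Hence $a_{\nu_c}(f;\zeta)$ is a non-zero algebraic integer divisible by $\prod_{p\in\mathcal S}p^{\nu_{cp}}$, and one of its conjugates has absolute value at least this product. Since $\mathcal S$ is arbitrary, \eqref{type} gives
\[
\sum_p\nu_{cp}\log p\le\log\big(Cc^w\big)+\log(\nu_c!)+\nu_c\log\big(c^2/\rho_*\big).
\]
Put $u_c:=\nu_c+2$. It follows that there is a constant $B\ge1$ such that
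\begin{equation}\label{rec}
2+\sum_p\nu_{cp}\le B\,u_c\log(cu_c)\qquad\text{for all }c.
\end{equation}

Let $x$ be large, let $\Omega(c)$ count the prime factors of $c$ with multiplicity, and set
\[
\ell:=2\log\log x,\qquad U:=u_1(2B\log x)^{\ell+1}=\exp\big(O\big((\log\log x)^2\big)\big).
\]
In particular, $U\le x$. If $c\le x$ and $u_c\le x$, then \eqref{rec} gives $u_{cp}\le2Bu_c\log x$ for every prime $p$. By induction on $\Omega(c)$, we get
\[
u_c\le u_1(2B\log x)^{\Omega(c)}\qquad\text{whenever $c\le x$ and $\Omega(c)\le\ell$}.
\]
For each such $c$, another application of \eqref{rec} shows that at most $U$ primes $p$ have $\nu_{cp}>0$.

We now count the $m\le x$ with $\nu_m>0$. By the Hardy--Ramanujan theorem \cite{HR}, only $o(x)$ integers $m\le x$ have $\Omega(m)>\ell$. If $m>\sqrt x$ and $\Omega(m)\le\ell$, then $m=cp$ for a prime $p\ge x^{1/(2\ell)}$. Here $c\le x^{1-1/(2\ell)}$ and $\Omega(c)\le\ell$. The count is therefore at most
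\[
o(x)+\sqrt x+Ux^{1-\frac1{2\ell}}=o(x).
\]
This proves Theorem \ref{zeros}. \qed

\subsection{Proof of Theorem \ref{main}}
Fix $f\in\Hab(w,\rho)$ and a positive integer $s$ with $w<\kappa s$ and $\rho>4s$. We keep the notation of Section \ref{vandsec} and set
\[
M=M_n:=\bigg\lfloor\frac{sn(n-1)}8\bigg\rfloor.
\]
For $n\ge2$ we have $4M+2\le d$, so the relation in the next proposition does not follow from counting dimensions.

\begin{proposition}\label{pade}
For all large $n$ there are $P_n,Q_n\in\Z[q,q^{-1}]$, with exponents in $[-M_n,M_n]$ and $Q_n\ne0$, such that
\[
Q_nf\equiv P_n\pmod{D_n}.
\]
\end{proposition}

\begin{proof}
It is enough to show that the $4M+2$ elements $q^j$ and $q^jf$ with $|j|\le M$ are linearly dependent in $\Z[q]/(D_n)$. Indeed, the $q^j$ alone are independent, so any non-trivial relation has $Q_n\ne0$.

Suppose that these elements are independent. Complete them to a basis $g_1,\dots,g_d$ of $\Q[q]/(D_n)$ by adjoining $d-4M-2=O(n)$ monomials $q^i$ with $0\le i<d$. The determinant of this basis with respect to $1,q,\dots,q^{d-1}$ is a non-zero integer. Hence
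\begin{equation}\label{lower}
\Delta:=\big|\det\big(J_ng_1,\dots,J_ng_d\big)\big|\ge V_n.
\end{equation}

We next bound $\Delta$ from above. The rows of the matrix are indexed by the pairs $(\zeta,k)$ with $0\le k<sh_c$. Since $p_k$ is monic of degree $k$, replacing $\partial_t^k$ by $p_k(\partial_t)$ in every row leaves $\Delta$ unchanged. We do this and then divide the row $(\zeta,k)$ by $(M/2)^k$. Call the resulting matrix $\mathcal A$. Then
\begin{equation}\label{scale}
\log\Delta=\log|\det\mathcal A|+\frac{s^2S_n-d}2\log\frac M2.
\end{equation}
The identity $p_k(\partial_t)(t^le^{jt})|_{t=0}=p_k^{(l)}(j)$ lets us estimate the three kinds of columns of $\mathcal A$.

\begin{enumerate}
\item In the column of $q^j$ with $|j|\le M$, the entries $\zeta^j(M/2)^{-k}p_k(j)$ have absolute value at most $2$.
\item In the column of an adjoined monomial $q^i$, we have $0\le i\le5M$ for large $n$. The entries therefore have absolute value at most $2\cdot10^{sn}$.
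\item In the column of $q^jf$, Lemma \ref{cheb} and \eqref{type} give
\[
\bigg(\frac M2\bigg)^{-k}\Bigg|\zeta^j\sum_{l=0}^ka_l(f;\zeta)\,p_k^{(l)}(j)\Bigg|
\le2Cn^w\sum_{l=0}^k(2l+1)\bigg(\frac{k^2c^2}{2M\rho_c}\bigg)^l.
\]
\end{enumerate}
In the last case $kc\le sn$, so $k^2c^2/(2M)\le4s+O(1/n)$. Since $\rho>4s$, there are constants $c_0$ and $\delta>0$ such that
\[
\frac{k^2c^2}{2M\rho_c}\le1-\delta\qquad\text{for $c>c_0$ and all large $n$}.
\]
The entries in (3) are thus $O(n^w)$ in the rows with $c>c_0$. There are $O(n)$ rows with $c\le c_0$, and in these the entries are $e^{O(n)}$, because $k\le sn$ and $\rho_c\ge\rho_*$.

Divide the $2M+1$ columns in (3) by $n^w$. Divide each of the $O(n)$ columns in (2), and each of the $O(n)$ rows with $c\le c_0$, by a suitable factor $e^{O(n)}$. All entries are now $O(1)$, so Hadamard's inequality yields
\[
\log|\det\mathcal A|\le\frac d2\log d+(2M+1)w\log n+O\big(n^2\big).
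\]
We insert this in \eqref{scale} and use
\[
\log\frac M2=\log\frac{sn^2}{16}+O\Big(\frac1n\Big),\qquad
\log d=\log\frac M2+O(1),\qquad
2M+1=\frac{sn^2}4+O(n).
\]
The result is
\begin{equation}\label{upper}
\log\Delta\le\frac{s^2S_n}2\log\frac{sn^2}{16}+\frac{sw}4n^2\log n+O\big(n^2\big).
\end{equation}

Now compare \eqref{upper} with \eqref{lower} and Proposition \ref{vandprop}. The terms involving $\log(sn^2)$ cancel, leaving
\[
\frac{s^2S_n}2\bigg(\log16-\frac52\bigg)+\frac{s^2}2\bigg(\frac12-\frac3{\pi^2}\bigg)n^2\log n\le\Big(\frac{sw}4+o(1)\Big)n^2\log n.
\]
By \eqref{sums}, this says that
\[
\kappa s=s\bigg(\frac{12}{\pi^2}\Big(\log16-\frac52\Big)+1-\frac6{\pi^2}\bigg)\le w+o(1),
\]
which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $P_n$ and $Q_n$ from Proposition \ref{pade}. Since $D_n$ divides $D_{n+1}$, it also divides $P_nQ_{n+1}-P_{n+1}Q_n$. The exponents of this Laurent polynomial lie in an interval of length
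\[
2(M_n+M_{n+1})\le\frac{sn^2}2<d_n,
\]
so it is zero. Hence $P_n/Q_n$ is independent of $n$ for large $n$. Write it as $P/Q$, with $P,Q\in\Z[q]$ coprime in $\Q[q]$, and put $g:=Qf-P$. By Lemma \ref{basic}(1) we have $g\in\Hab(w,\rho)$. Moreover,
\[
Q_ng=Q\,(Q_nf-P_n)\equiv0\pmod{D_n}.
\]
Thus $Q_n$ vanishes to order at least $sh_c$ at every $\zeta$ with $g(\zeta)\ne0$.

Suppose that $g\ne0$. By Theorem \ref{zeros}, the roots of unity at which $g$ vanishes have only $o(n)$ different orders $c\le n$. Each such order accounts for $\varphi(c)sh_c\le sn$ zeros of $D_n$. So $Q_n$ has at least $d_n-o(n^2)$ zeros on the unit circle, counted with multiplicity. But $Q_n\ne0$ has at most $2M_n\le d_n/2$ such zeros. This contradiction shows that $Qf=P$, and Lemma \ref{basic}(2) gives $f\in\Z[q,q^{-1}]$. The reverse inclusion is Lemma \ref{basic}(1).

Finally, if $\rho>6w+4$, take $s:=\lfloor w/\kappa\rfloor+1$. Then $w<\kappa s$ and $4s\le4w/\kappa+4\le6w+4<\rho$.
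\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\theta<1$, then $(k!)^{\theta-1}(L\rho)^k$ is bounded in $k$ for every $\rho>0$. If $\lambda<2$, then \eqref{type} holds with $\rho_c=c^{2-\lambda}/L$, which tends to infinity. In both cases $f\in\Hab(w,\rho)$ for every $\rho$, contradicting Theorem \ref{main}. Therefore $\theta=1$ and $\lambda=2$. Now $f\in\Hab(w,1/L)$, and Theorem \ref{main} gives $1/L\le6w+4$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
We use the box principle, as in the construction of polynomials with prescribed vanishing (compare \cite{BV}). By hypothesis, there are $\beta,\varepsilon>0$ with
\begin{equation}\label{beta}
2\beta>\frac{3e^2\rho}{2\pi^2},\qquad1+\beta+\varepsilon=\frac w2.
\end{equation}

\begin{lemma}\label{small}
For every large integer $M$ there is a non-zero $P\in\Z[q,q^{-1}]$ such that
\[
|a_k(P;\zeta)|\le\tau_{c,k}:=3M^{-\varepsilon}c^w\,k!\,\bigg(\frac{c^2}\rho\bigg)^k\qquad\text{for all $\zeta$ and all $k\ge0$}.
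\]
\end{lemma}

\begin{proof}
Put $y:=\sqrt M/c$ and $z:=y\sqrt\rho$. If $P$ has exponents in $[-M,M]$ and coefficients of absolute value at most $M^\beta$, then
\begin{equation}\label{trivial}
|a_k(P;\zeta)|\le3M^{1+\beta}\frac{M^k}{k!}=\tau_{c,k}X_{c,k},\qquad\text{where }X_{c,k}:=\frac{y^wz^{2k}}{k!^2}.
\end{equation}
Call the pair $(\zeta,k)$ \emph{critical} if $X_{c,k}>1$. Since $X_{c,k}\le y^we^{2z}$, critical pairs have $y\ge y_0$ for some constant $y_0>0$. For $k\ge1$ we also have $X_{c,k}\le y^w(ez/k)^{2k}$. So each $\zeta$ has $O(y)$ critical values of $k$, and
\begin{align*}
\sum_{k\text{ critical}}\log(4X_{c,k})
&\le\sum_{1\le k\le ez}2k\log\frac{ez}k+O\big(y\log(y+2)\big)\\
&=\frac{e^2z^2}2+O\big(y\log(y+2)\big).
\end{align*}
Summing over the $\zeta$ with $c\le\sqrt M/y_0$ and using \eqref{phi}, we find that
\begin{equation}\label{cells}
\sum_{(\zeta,k)\text{ critical}}\log(4X_{c,k})\le\frac{3e^2\rho}{2\pi^2}M\log M+O(M).
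\end{equation}

Consider a critical pair. If $\zeta=\pm1$, then by \eqref{trivial} the number $a_k(P;\zeta)$ lies in a real interval, which we cut into at most $4X_{c,k}$ pieces of length at most $\tau_{c,k}$. Otherwise it lies in a disc, which we cut into at most $(4X_{c,k})^2$ pieces of diameter at most $\tau_{c,k}$. Since $a_k(P;\overline\zeta)=\overline{a_k(P;\zeta)}$, one subdivision serves for both $\zeta$ and $\overline\zeta$. The logarithm of the total number of boxes is thus bounded by \eqref{cells}.

There are at least $M^{2\beta M}$ Laurent polynomials with exponents in $[-M,M]$ and integer coefficients in $[0,M^\beta]$. By \eqref{beta}, two of them lie in the same box when $M$ is large. Their difference satisfies the required bound at the critical pairs by construction, and at all other pairs by \eqref{trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $n$, and let $P$ be as in Lemma \ref{small}. If $M$ is large enough, then for all $c\le n$ and $k<n$ every conjugate of the algebraic integer $k!\,a_k(P;\zeta)$ has absolute value less than $1$. These numbers vanish, so $(q)_n$ divides $P$.

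We may therefore choose integers $n_1<n_2<\cdots$ and Laurent polynomials $P_1,P_2,\dots$ inductively, such that $P_i$ is divisible by $(q)_{n_i}$ but not by $(q)_{n_{i+1}}$, and
\[
|a_k(P_i;\zeta)|\le2^{-i}c^w\,k!\,\bigg(\frac{c^2}\rho\bigg)^k\qquad\text{for all $\zeta$ and all $k\ge0$}.
\]
For any set $I$ of positive integers, the series $\sum_{i\in I}P_i$ converges in $\Hab$ and satisfies \eqref{type} with $C=1$ and $\rho_c=\rho$. If two sets first differ at $i$, then the two sums differ by $\pm P_i\not\equiv0$ modulo $(q)_{n_{i+1}}$. These uncountably many elements are therefore distinct.
\end{proof}

\section{Questions and outlook}\label{questions}

The results above suggest three further problems.

{\bf 1).} What happens between the ranges of Theorems \ref{main} and \ref{sharp}? The Kontsevich--Zagier series lies in this intermediate region. Is $\Hab(3/2,\rho)$ countable for $\rho$ slightly less than $\pi^2/6$, or even of finite rank over $\Z[q,q^{-1}]$? A positive answer would single out, by growth alone, a countable class containing non-trivial quantum invariants. This would complement the $q$-holonomic subring of \cite{GL}.

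{\bf 2).} Is there a version of Theorem \ref{main} for hyperbolic knots? Replacing $c^w$ by $e^{Cc}$ adds a term of order $sn^3$ to \eqref{upper}, which overwhelms the saving. The exponential factor predicted in \cite{GZ} would have to be handled separately.

{\bf 3).} Corollary \ref{cor} shows that integrality forces the scaling $c^{-2}$ which is characteristic of modular transformations. Does it force more? For instance, suppose that the Borel transforms of an element of $\Hab(w,\rho)$ have a single leading singularity at $\omega/c^2$, with $\omega$ independent of $\zeta$. Must $\omega/\pi^2$ be rational?

\begin{thebibliography}{99}

\bibitem{Be} J.-P. B\'ezivin, \emph{Sur les propri\'et\'es arithm\'etiques d'une fonction enti\`ere}, Math. Nachr. \textbf{190} (1998), 31--42.

\bibitem{BV} E. Bombieri and J. D. Vaaler, \emph{Polynomials with low height and prescribed vanishing}, in: Analytic number theory and Diophantine problems, Progr. Math. \textbf{70}, Birkh\"auser, 1987, 53--73.

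\bibitem{Bo} \'E. Borel, \emph{Sur une application d'un th\'eor\`eme de M. Hadamard}, Bull. Sci. Math. \textbf{18} (1894), 22--25.

\bibitem{Co} H. Cohen, \emph{$q$-identities for Maass waveforms}, Invent. Math. \textbf{91} (1988), 409--422.

\bibitem{CG} O. Costin and S. Garoufalidis, \emph{Resurgence of the Kontsevich--Zagier series}, Ann. Inst. Fourier \textbf{61} (2011), 1225--1258.

\bibitem{CFGOW} S. Crew, V. Fantini, A. Goswami, R. Osburn, and C. Wheeler, \emph{Resurgence, Habiro elements and strange identities}, arXiv:2304.07001.

\bibitem{Ga} S. Garoufalidis, \emph{Chern--Simons theory, analytic continuation and arithmetic}, Acta Math. Vietnam. \textbf{33} (2008), 335--362.

\bibitem{GL} S. Garoufalidis and T. T. Q. L\^e, \emph{Gevrey series in quantum topology}, J. Reine Angew. Math. \textbf{618} (2008), 169--195.

\bibitem{GZ} S. Garoufalidis and D. Zagier, \emph{Knots, perturbative series and quantum modularity}, SIGMA \textbf{20} (2024), Paper No. 055.

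\bibitem{Ha1} K. Habiro, \emph{Cyclotomic completions of polynomial rings}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 1127--1146.

\bibitem{Ha2} K. Habiro, \emph{A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres}, Invent. Math. \textbf{171} (2008), 1--81.

\bibitem{Hall} R. R. Hall, \emph{On pseudo-polynomials}, Mathematika \textbf{18} (1971), 71--77.

\bibitem{HR} G. H. Hardy and S. Ramanujan, \emph{The normal number of prime factors of a number $n$}, Quart. J. Math. \textbf{48} (1917), 76--92.

\bibitem{KRVZ} C. Krattenthaler, I. Rochev, K. V\"a\"an\"anen, and W. Zudilin, \emph{On the non-quadraticity of values of the $q$-exponential function and related $q$-series}, Acta Arith. \textbf{136} (2009), 243--269.

\bibitem{La} M. Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque \textbf{198--200} (1991), 209--230.

\bibitem{LZ} R. Lawrence and D. Zagier, \emph{Modular forms and quantum invariants of $3$-manifolds}, Asian J. Math. \textbf{3} (1999), 93--107.

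\bibitem{Po} G. P\'olya, \emph{\"Uber gewisse notwendige Determinantenkriterien f\"ur die Fortsetzbarkeit einer Potenzreihe}, Math. Ann. \textbf{99} (1928), 687--706.

\bibitem{Ri} T. J. Rivlin, \emph{Chebyshev polynomials}, second edition, Wiley, 1990.

\bibitem{Ru} I. Z. Ruzsa, \emph{On congruence preserving functions} (Hungarian), Mat. Lapok \textbf{22} (1971), 125--134.

\bibitem{Za1} D. Zagier, \emph{Vassiliev invariants and a strange identity related to the Dedekind eta-function}, Topology \textbf{40} (2001), 945--960.

\bibitem{Za2} D. Zagier, \emph{Quantum modular forms}, in: Quanta of maths, Clay Math. Proc. \textbf{11}, Amer. Math. Soc., 2010, 659--675.

\end{thebibliography}
\end{document}
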